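\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A short proof of the selection of a calibrated subaction in the
discounted problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(x)=d\,x$ (mod 1), let $A:S^1\to\mathbb{R}$ be Lipschitz and, for
$0<\lambda<1$, let $b_\lambda$ solve
$b_\lambda(x)=\max_{T(y)=x}\{A(y)+\lambda b_\lambda(y)\}$.
Iturriaga, Lopes and Mengue proved that $b_\lambda-\frac{m(A)}{1-\lambda}$
tends uniformly, as $\lambda\to1$, to
$V(x)=\max_{\mu\in\mathcal{M}}\int S(y,x)\,d\mu(y)$. Here $m(A)$ is the
maximal ergodic average, $\mathcal{M}$ is the set of maximizing probabilities
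and $S$ is the Ma\~n\'e potential. They deduced that $V$ is also selected at
zero temperature, if the inverse temperature $\beta$ satisfies
$\beta(1-\lambda)\to\infty$.

We give a short and self-contained proof of both results. A discounted sum is
an average of Birkhoff sums, each Birkhoff sum is bounded by $S$, and $S$ is
upper semicontinuous in its first variable. These three facts replace the
study of the Aubry set, which does not appear in the argument.
\end{abstract}

\section{Introduction}

Let $d\geq2$ be an integer, let $T:S^1\to S^1$ be the map $T(x)=d\,x$ (mod 1),
and fix a Lipschitz function $A:S^1\to\mathbb{R}$. We write $m(A)$ for the
supremum of $\int A\,d\mu$ over the $T$-invariant probabilities, and
$\mathcal{M}$ for the set of {\bf maximizing probabilities}, those for which
$\int A\,d\mu=m(A)$. (They are the invariant probabilities supported on the
Aubry set \cite{CLT}, but we will not use this.)

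A continuous function $D$ is a {\bf subaction} if
$A-m(A)\leq D\circ T-D$. It is {\bf calibrated} if
\[
D(x)=\max_{T(y)=x}\{A(y)-m(A)+D(y)\}\qquad\text{for all }x\in S^1 .
\]

Calibrated subactions can be constructed by the discounted method (see
\cite{Bou}). For $0<\lambda<1$ the operator
\[
B_\lambda f(x)=\max_{T(y)=x}\{A(y)+\lambda f(y)\}
\]
is a contraction on the bounded functions. Its fixed point,
\begin{equation}\label{bellman}
b_\lambda=B_\lambda b_\lambda ,
\end{equation}
is the {\bf $\lambda$-calibrated subaction}. After subtraction of constants,
the $b_\lambda$ accumulate on calibrated subactions as $\lambda\to1$. There
may be many of these, and the question is whether a single one is selected.

The answer is given in terms of the {\bf Ma\~n\'e potential}
\begin{equation}\label{mane}
S(y,x)=\lim_{\epsilon\to0}\,\sup\{A_n(z)\;:\;n\geq1,\ T^n(z)=x,\
\dist(z,y)\leq\epsilon\},
\end{equation}
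where $A_n(z)=\sum_{j=0}^{n-1}\big(A(T^jz)-m(A)\big)$. The value $-\infty$ is
allowed. Put
\[
V(x)=\max_{\mu\in\mathcal{M}}\int S(y,x)\,d\mu(y).
\]
The proof below shows that these integrals are defined in $[-\infty,\infty)$,
and that the maximum is attained and finite.

\begin{theorem}[Iturriaga, Lopes and Mengue \cite{ILM}]\label{main}
As $\lambda\to1$, the functions $U_\lambda=b_\lambda-\frac{m(A)}{1-\lambda}$
converge to $V$, uniformly on $S^1$.
\end{theorem}

The second result concerns positive temperature. For $\beta>0$ and
$0<\lambda<1$ let $u_{\lambda,\beta}$ be the bounded solution, again given by
a contraction, of
\begin{equation}\label{ruelle}
e^{u_{\lambda,\beta}(x)}=\sum_{T(y)=x}e^{\beta A(y)+\lambda u_{\lambda,\beta}(y)} .
\end{equation}
The {\bf pressure} is $P(\beta A)=\sup_\mu\{h(\mu)+\beta\int A\,d\mu\}$, where
$\mu$ runs over the invariant probabilities and $h$ denotes entropy.

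\begin{theorem}[Iturriaga, Lopes and Mengue \cite{ILM}]\label{zero}
Let $\lambda=\lambda(\beta)$ satisfy $\lambda\to1$ and
$\beta(1-\lambda)\to\infty$ as $\beta\to\infty$. Then
$\frac1\beta\big(u_{\lambda,\beta}-\frac{P(\beta A)}{1-\lambda}\big)$
converges to $V$, uniformly on $S^1$.
\end{theorem}

Our aim is to give a simpler proof of these theorems. The difficulty lies in
Theorem \ref{main}, whose model is the work of Davini, Fathi, Iturriaga and
Zavidovique \cite{DFIZ,DFIZ1} in weak KAM theory (see also \cite{ST,Z}). The
proofs in \cite{DFIZ,DFIZ1,ILM} have two stages. The limit is identified as
the extremal subaction among those whose integrals against maximizing
probabilities have a given sign, and that subaction is identified with $V$.
In \cite{DFIZ1} the latter identification uses the Peierls barrier and a
maximum principle on the Aubry set. That paper assumes a continuous cost for
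moving between any two points, so it does not cover the present case, in which
$S$ is discontinuous. In \cite{ILM} the identification uses Atkinson's
recurrence theorem, static classes, the ergodic decomposition, and the
representation of calibrated subactions by their values on the Aubry set.

We compare $U_\lambda$ with $V$ directly and need none of these tools. The
main point is the inequality
\begin{equation}\label{key}
U_\lambda(x)\leq\int S(y,x)\,d\mu_\lambda(y),
\end{equation}
where $\mu_\lambda$ is the discounted occupation measure of an optimal
backward orbit of $x$. It comes from exchanging two sums, and upper
semicontinuity is just what is needed to pass to the limit in it. We do not
need to know in advance that subactions exist, that $U_\lambda$ is bounded, or
that $V$ is a subaction.

Several ingredients are borrowed. The measures $\mu_\lambda$, and the lower
bound obtained by integrating (\ref{bellman}), come from
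\cite{DFIZ,DFIZ1,ILM}. Writing a discounted sum as an average of partial sums
is Abel's classical device. The closest relative of (\ref{key}) is the
inequality $U_\lambda(x)\leq D(x)-\int D\,d\mu_\lambda$ for continuous
subactions $D$, found in \cite{DFIZ1,ILM}; up to sign conventions, it is
combined in \cite{DFIZ1} with the choice of $D$ as minus the Peierls barrier
to a point of the Aubry set. One may view (\ref{key}) as its analogue for the
discontinuous function $-S(\cdot,x)$, with $x$ arbitrary. The passage from
Theorem \ref{main} to Theorem \ref{zero} rests on an estimate from \cite{ILM},
which we reprove in a few lines.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of
Theorem \ref{zero}.

\section{The $\lambda$-calibrated subactions as $\lambda\to1$}

Replacing $A$ by $A-m(A)$ turns $b_\lambda$ into $U_\lambda$ and does not
change $S$, $\mathcal{M}$ or the subactions. So in this section we assume
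\[
m(A)=0,\qquad U_\lambda=b_\lambda .
\]
The first lemma collects standard facts.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every $b_\lambda$ is $K$-Lipschitz, with $K=\Lip(A)/(d-1)$.
\item $S(\cdot,x)$ is upper semicontinuous, and $S(z,x)\geq A_n(z)$ whenever
$T^n(z)=x$, $n\geq1$.
\item If $D$ is a subaction, then $S(y,x)\leq D(x)-D(y)$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The preimages of two points $x,x'$ can be matched in pairs at distance
$\dist(x,x')/d$. Hence, if $f$ is $K$-Lipschitz, then
$\Lip(B_\lambda f)\leq(\Lip(A)+K)/d=K$. Now use
$b_\lambda=\lim_n B_\lambda^n0$.

2. By (\ref{mane}), $S(\cdot,x)$ is the upper semicontinuous envelope of the
function $z\mapsto\sup\{A_n(z):n\geq1,\ T^n(z)=x\}$, with
$\sup\emptyset=-\infty$.

3. If $T^n(z)=x$, summing $A\leq D\circ T-D$ along the orbit of $z$ gives
$A_n(z)\leq D(x)-D(z)$. Insert this in (\ref{mane}) and use the continuity
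of $D$.
\end{proof}

Fix $x\in S^1$. Given $\lambda$, put $x_0=x$ and, for $n\geq1$, let $x_n$ be
a preimage of $x_{n-1}$ at which the maximum in (\ref{bellman}) is attained,
so that $b_\lambda(x_{n-1})=A(x_n)+\lambda b_\lambda(x_n)$. Iterating,
\begin{equation}\label{series}
b_\lambda(x)=\sum_{k\geq1}\lambda^{k-1}A(x_k).
\end{equation}
Define the probability
\[
\mu_\lambda=(1-\lambda)\sum_{n\geq1}\lambda^{n-1}\delta_{x_n}.
\]
From $T(x_n)=x_{n-1}$ and from (\ref{series}) we read off
\begin{equation}\label{occupation}
T_*\mu_\lambda=(1-\lambda)\delta_x+\lambda\mu_\lambda,
\qquad
\int A\,d\mu_\lambda=(1-\lambda)b_\lambda(x).
\end{equation}

\begin{lemma}\label{abel}
$\displaystyle b_\lambda(x)\leq\int S(y,x)\,d\mu_\lambda(y)$.
\end{lemma}

\begin{proof}
Substitute $\lambda^{k-1}=(1-\lambda)\sum_{n\geq k}\lambda^{n-1}$ in
(\ref{series}). The double series converges absolutely, so
\[
b_\lambda(x)=(1-\lambda)\sum_{n\geq1}\lambda^{n-1}
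\big(A(x_1)+\dots+A(x_n)\big).
\]
Since $T^n(x_n)=x$, the sum in parentheses is $A_n(x_n)\leq S(x_n,x)$.
\end{proof}

We will also use the portmanteau inequality: if
$f:S^1\to[-\infty,\infty)$ is upper semicontinuous and probabilities $\nu_k$
converge weak* to $\nu$, then $\limsup_k\int f\,d\nu_k\leq\int f\,d\nu$. (To
see it, write $f$ as a decreasing limit of continuous functions.)

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}:}
Keep $x$ fixed. By Lemma \ref{basic}, the Arzel\`a--Ascoli theorem and weak*
compactness, every sequence of values $\lambda\to1$ has a subsequence along
which
\[
w_\lambda:=b_\lambda-b_\lambda(x)\to W\ \text{ uniformly},
\qquad \mu_\lambda\to\nu\ \text{ weak*}.
\]
Limits below are taken along this subsequence. Note that $W(x)=0$.

\medskip
\emph{$W$ is a subaction and $\nu\in\mathcal{M}$.}
By (\ref{occupation}), $\nu$ is invariant and
$(1-\lambda)b_\lambda(x)\to c:=\int A\,d\nu\leq0$. Equation (\ref{bellman})
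gives
\[
A+\lambda w_\lambda\leq w_\lambda\circ T+(1-\lambda)b_\lambda(x),
\]
and in the limit $A\leq W\circ T-W+c$. Integrating against all invariant
probabilities, we get $0=m(A)\leq c$. Thus $c=0$, which proves both claims.
In particular $S(\cdot,x)\leq-W$, by Lemma \ref{basic}, so $S(\cdot,x)$ is
bounded above.

\medskip
\emph{Lower bound.}
Let $\mu\in\mathcal{M}$. Integrating
$A+\lambda b_\lambda\leq b_\lambda\circ T$ gives
\begin{equation}\label{positive}
\int b_\lambda\,d\mu\geq0 ,
\end{equation}
that is, $b_\lambda(x)\geq-\int w_\lambda\,d\mu$. Therefore
\begin{equation}\label{lower}
\liminf b_\lambda(x)\geq-\int W\,d\mu\geq\int S(y,x)\,d\mu(y).
\end{equation}

\emph{Upper bound.}
Lemma \ref{abel} and the portmanteau inequality give
\begin{equation}\label{upper}
\limsup b_\lambda(x)\leq\int S(y,x)\,d\nu(y).
\end{equation}

Taking $\mu=\nu$ in (\ref{lower}), we see that $b_\lambda(x)$ converges to
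$\int S(y,x)\,d\nu(y)$, which equals the finite number $-\int W\,d\nu$. For
general $\mu$, (\ref{lower}) then says that $\nu$ attains the maximum defining
$V(x)$. So the limit is $V(x)$, whatever sequence we started from. Hence
$b_\lambda\to V$ pointwise as $\lambda\to1$, and the convergence is uniform
because all the $b_\lambda$ are $K$-Lipschitz. \qed

\bigskip

The properties of $V$ established in \cite{ILM} now come as consequences.

\begin{corollary}
$V$ is a calibrated subaction. It is the smallest subaction $D$ such that
$\int D\,d\mu\geq0$ for all $\mu\in\mathcal{M}$.
\end{corollary}

\begin{proof}
Letting $\lambda\to1$ in (\ref{bellman}) and (\ref{positive}) shows that $V$
is calibrated and has this property. If the subaction $D$ has it too, then
Lemma \ref{basic} gives
$\int S(y,x)\,d\mu(y)\leq D(x)-\int D\,d\mu\leq D(x)$ for all
$\mu\in\mathcal{M}$.
\end{proof}

\section{The limit at zero temperature}

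We no longer assume $m(A)=0$. The following estimate is from \cite{ILM}.

\begin{lemma}\label{sandwich}
$\displaystyle 0\leq\frac{u_{\lambda,\beta}}{\beta}-b_\lambda
\leq\frac{\log d}{\beta(1-\lambda)}$.
\end{lemma}

\begin{proof}
Put $v=u_{\lambda,\beta}/\beta$ and $g=v-b_\lambda$. The sum in
(\ref{ruelle}) lies between its largest term and $d$ times that term, so
$B_\lambda v\leq v\leq B_\lambda v+\frac{\log d}{\beta}$. Subtracting
$b_\lambda=B_\lambda b_\lambda$, we obtain
\[
\lambda\inf g\leq g\leq\lambda\sup g+\frac{\log d}{\beta}.
\]
Hence $(1-\lambda)\inf g\geq0$ and
$(1-\lambda)\sup g\leq\frac{\log d}{\beta}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{zero}:}
Every invariant probability satisfies $0\leq h(\mu)\leq\log d$ (see
\cite{Wal}), so $0\leq P(\beta A)-\beta m(A)\leq\log d$. Together with Lemma
\ref{sandwich}, this shows that both terms on the right of
\[
\frac1\beta\Big(u_{\lambda,\beta}-\frac{P(\beta A)}{1-\lambda}\Big)-U_\lambda
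=\Big(\frac{u_{\lambda,\beta}}{\beta}-b_\lambda\Big)
-\frac{P(\beta A)-\beta m(A)}{\beta(1-\lambda)}
\]
lie in $\big[0,\frac{\log d}{\beta(1-\lambda)}\big]$. Their difference
therefore tends uniformly to $0$, while $U_\lambda\to V$ uniformly by Theorem
\ref{main}. \qed

\bigskip

\noindent{\bf Remark:} Both theorems are also stated in \cite{ILM} for the
shift on $\{1,\dots,d\}^{\mathbb{N}}$, and our proofs cover that case. Only
the constant in Lemma \ref{basic} changes: if the inverse branches contract
distances by $\theta<1$, take $K=\theta\Lip(A)/(1-\theta)$.

\medskip

An example in \cite{ILM} shows that some relation between $\beta$ and
$\lambda$ is needed. We close with a variant in which the conclusion of
Theorem \ref{zero} fails for every finite value of $\beta(1-\lambda)$.

\begin{example}
On $\{1,2,3\}^{\mathbb{N}}$ let $A(x)=0$ if the first two symbols of $x$ both
lie in $\{1,2\}$ or both equal $3$, and $A(x)=-1$ otherwise. Then $m(A)=0$ and
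$b_\lambda=0$, so $V=0$. The uniform Bernoulli measure on
$\{1,2\}^{\mathbb{N}}$ shows that $P(\beta A)\geq\log2$.

The contraction defining $u_{\lambda,\beta}$ preserves the functions that are
constant on $[1]\cup[2]$ and on $[3]$, so $u_{\lambda,\beta}$ takes constant
values $p$ and $q$ on these two sets. On $[3]$, equation (\ref{ruelle}) reads
\[
e^{(1-\lambda)q}=1+2e^{-\beta+\lambda(p-q)} .
\]
Fix $\kappa>0$ and let $\lambda=1-\kappa/\beta$, $\beta\to\infty$. Suppose
that $\frac1\beta\big(u_{\lambda,\beta}-\frac{P(\beta A)}{1-\lambda}\big)\to0$.
Then $p-q=o(\beta)$, and the equation gives $(1-\lambda)q\to0$. But then
\[
\frac1\beta\Big(q-\frac{P(\beta A)}{1-\lambda}\Big)
=\frac{(1-\lambda)q-P(\beta A)}{\kappa}\leq-\frac{\log2}{\kappa}+o(1),
\]
a contradiction.
\end{example}

\end{document}
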